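# Superexchange scaling and long-lived metastability of doped bosons in a 2D checkerboard lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sublattice energy offset can suppress tunneling in an optical lattice while leaving superexchange resonant. We prove that this mechanism works at every hole density in the 2D two-component Bose-Hubbard model, with no cutoff on site occupation and uniformly in system size. For almost every offset and weak tunneling, a smooth ramp leaves the gas in a metastable hard-core manifold for a time that is a stretched exponential in $U/J$. The staggered magnetization follows a scaling function of $J_{\rm ex}t$, up to an error of order $(J/U)^2$. It loses a fixed fraction of its value in a time bounded above and below by multiples of $\hbar/|J_{\rm ex}|$, and its time average does not recover during the metastable period. A staggered field much larger than $J_{\rm ex}$ blocks the decay for that whole period.

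---

Magnetism in a doped Mott insulator involves two very different energies. Holes move at the tunneling energy $J$, while spins interact through a superexchange energy of order $J^2/U$. A few vacancies can therefore hide the magnetic dynamics. Optical lattices allow the two processes to be controlled separately [1,2], which raises the question of how accurate that separation is and how long it lasts.

Superexchange dynamics has been observed in double wells, spin spirals, tilted lattices and staggered fields [3]. Brown *et al.* [1] used a checkerboard offset to suppress tunneling in 2D. They found that the decay time of a doped Néel state tracks $1/J_{\rm ex}$ over two decades. They supported this with a second-order short-time estimate, and suggested that the spins evolve in a prethermal regime. Rigorous prethermalization theorems now give exponential lifetimes for one large energy scale [4] and stretched-exponential lifetimes for several incommensurate ones [5]. They require a locally bounded perturbation, however, and bosonic tunneling is unbounded, a recognized obstacle [6]. Bosonic light-cone bounds [7] allow occupations that grow as a power of time, so they do not remove it.

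Here we prove both the scaling and the metastability for the untruncated model. To our knowledge, no earlier result controls superexchange dynamics of finite-density bosons for superpolynomial times. We also replace the short-time estimate by inequalities that hold at finite and long times. All results are analytical, and the proofs are in the Supplementary material.

Consider an $L\times L$ torus, with $L\ge4$ even and sublattices $A$ ($\kappa_j=1$) and $B$ ($\kappa_j=-1$). The Hamiltonian is

$$H(t)=-J(t)\sum_{\langle ij\rangle,\sigma}(b^\dagger_{i\sigma}b_{j\sigma}+{\rm h.c.})+UD-\Delta N_A+\delta\hat M,\tag{1}$$

where $D=\frac12\sum_jn_j(n_j-1)$, $N_A$ counts atoms on $A$, and $\hat M=\sum_j\kappa_j(n_{j\uparrow}-n_{j\downarrow})$. We take $U,\Delta>0$ and $|\delta|\le J$, and write $\epsilon=J/U$ and $u=U/\Delta$.

Tunneling is switched on as $J(t)=Jf(t/\tau)$ with $\tau=\hbar/J$, which is short compared with the superexchange time. The profile $f$ rises from $0$ for $s\le0$ to $1$ for $s\ge1$, and obeys $|f^{(j)}|\le C_f^j(j!)^2$. The normalized integral of $e^{-1/s(1-s)}$ is an example. To avoid resonances we assume, for some $0<\gamma\le1$ and $\nu\ge1$,

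$$|q\Delta/U-m|\ge\gamma q^{-\nu}\quad\text{for all integers }q\ge1,\ m.\tag{2}$$

For any $\nu>1$, almost every $\Delta/U$ satisfies this with some $\gamma$. Quadratic irrationals satisfy it with $\nu=1$.

Positive constants $C,c,\eta$ may depend on $\Delta/U,\gamma,\nu,f$ and on the filling $n$ defined below. They never depend on $L,\epsilon,\delta$ or $t$. All statements assume that $\epsilon$ is smaller than such a constant.

At second order the dynamics is generated by $J_{\rm ex}\mathcal H$, where $J_{\rm ex}=4J^2U/(U^2-\Delta^2)$ and

$$\mathcal H=\sum_j\sum_{i,k\sim j}\Big[\kappa_j\frac{u-u^{-1}}4\sum_\sigma a^\dagger_{i\sigma}a_{k\sigma}-v_j\sum_{\sigma\sigma'}\big(a^\dagger_{i\sigma}a_{k\sigma}\,a^\dagger_{j\sigma'}a_{j\sigma'}+a^\dagger_{i\sigma}a_{k\sigma'}\,a^\dagger_{j\sigma'}a_{j\sigma}\big)\Big].\tag{3}$$

Here $v_j=(1+\kappa_ju)/4$, the $a_{j\sigma}$ are hard-core bosons, and $i,k$ run independently over the neighbors of $j$. This is the effective model of Ref. [1], with the nearest-neighbor density interaction retained. We write $J_{\rm ex}(t)=f^2J_{\rm ex}$ for the coupling during the ramp.

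**Theorem 1 (metastability).** *Let the initial state be any mixture of Fock states with at most one atom per site. There is a hard-core Hamiltonian $H_{\rm eff}(t)$ that conserves both sublattice populations, is constant for $t\ge\tau$, and equals $\delta\hat M+J_{\rm ex}(t)\mathcal H$ up to $O(U\epsilon^3)$ per site. For every function $O_x$ of $n_{x\uparrow},n_{x\downarrow}$ with $|O_x|\le n_x^2$,*

$$\big|\langle O_x\rangle_t-\langle O_x\rangle_t^{\rm eff}\big|\le C\epsilon^2\quad\text{for}\quad0\le t\le T_*=\frac\hbar U\exp\!\big[c\,(U/J)^{1/(\nu+2)}\big].\tag{4}$$

In particular, the double occupancy and the change in sublattice population per site stay below $C\epsilon^2$ until $T_*$. This holds even though moving atoms to the lower sublattice would release energy.

Now take the doped Néel state, in which each site is occupied independently with probability $n\in(0,1]$, by spin $\uparrow$ on $A$ and $\downarrow$ on $B$. Define $M_s=\langle\hat M\rangle/nL^2$. Let $\mathcal M(\theta)$ be the same quantity evolved with $e^{-i\mathcal H\theta}$, and let $\theta(t)=\int_0^t|J_{\rm ex}(t')|dt'/\hbar$.

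**Theorem 2 (scaling).** *For $\delta=0$ and $t\le T_*$,*

$$|M_s(t)-\mathcal M(\theta(t))|\le C\epsilon^2(1+\theta)^3.\tag{5}$$

*For a sudden quench ($f\equiv1$), the difference is at most $C\epsilon(1+\theta)^2$ for $\theta\le\epsilon^{-1/3}$.*

Thus the entire decay curve collapses at fixed $n$ and $\Delta/U$, over an unbounded range of $J_{\rm ex}$. The next theorem shows that the curve does decay on this time scale, and that the decay is resonant in $\delta$.

**Theorem 3 (relaxation).** *For the doped Néel state and the smooth ramp:*

*(a) $\mathcal M(\theta)\ge\cos\Omega\theta$ for $0\le\Omega\theta\le\pi$, with $\Omega=3\sqrt2\max(1,u)$ at every filling. At $n=1$ one may take $\Omega=\sqrt6$.*

*(b) If $|\delta|\le|J_{\rm ex}|$, the average of $M_s$ over any interval in $[\tau,T_*]$ longer than $C\hbar/|J_{\rm ex}|$ is at most $1-\eta$.*

*(c) At $n=1$ and $\delta=0$, (b) holds with $\eta=0.19$. Moreover $\mathcal M(\theta)\le(21+5\cos\omega\theta)/26$ for $0\le\omega\theta\le\pi$, where $\omega=\sqrt{143/8}$.*

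*(d) If $|J_{\rm ex}|\le|\delta|\le J$, then $1-M_s(t)\le C|J_{\rm ex}/\delta|$ for all $t\le T_*$.*

By (a), (b) and Theorem 2, at $\delta=0$ the magnetization first reaches $1-\eta$ between $c\hbar/|J_{\rm ex}|$ and $C\hbar/|J_{\rm ex}|$, at every hole density. At unit filling, $\mathcal M$ first reaches $2/3$ between $\theta=0.34$ and $0.57$.

For $\Delta>U$, write the $1/e$ time of the scaling curve as $2\pi\hbar/(A_0|J_{\rm ex}|)$. Part (a) gives $A_0\le23$ at any doping, however fast the holes move, and $A_0\le13$ without holes. The coefficient fitted in Ref. [1] is $7.8(4)$. Part (d) shows that, for small $\epsilon$, doublon production within Eq. (1) cannot cause substantial decay far from resonance before $T_*$. That was one of the explanations proposed in Ref. [1] for the off-resonant relaxation.

These results have limits. We have not evaluated $C$ and $c$, so the error bounds are not certified at the experimental parameters. The stretched-exponential lifetime requires the smooth ramp. Equation (1) omits the trap, higher bands and direct next-nearest-neighbor tunneling. We also do not prove that $M_s$ decays to zero, or that the decay is exponential. Theorem 1 reduces these last two questions, throughout the metastable period, to the hard-core Hamiltonian $H_{\rm eff}$.

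# Supplementary material

## Conventions and Locality

Set $\hbar=U=1$. Atom number is conserved, so all evolutions are finite dimensional. By linearity it suffices to prove Eqs. (4) and (5) for on-site observables and a single hard-core Fock state $\psi_0$. Let $d$ be the graph distance. For $B=\sum_XB_X$, with $B_X$ acting on the set $X$, define $\|B\|_{\rm loc}=\max_x\sum_{X\ni x}\|B_X\|$.

We use the Lieb-Robinson bound [8] in the following form. Suppose a Hamiltonian consists of arbitrary on-site terms, plus terms on connected sets of at most $q$ sites with local norm at most $g$. Then

$$\|[O_x(t),B_X]\|\le2\|O_x\|\|B_X\|\min\{1,e^{2egqt-d(x,X)/q}\}.$$

For time-dependent terms, $gt$ is replaced by $\int g\,dt$. Summation and Duhamel's formula give two consequences.

**(L1)** $\|[O_x(t),B]\|\le Cq^2(1+gqt)^2\|O_x\|\|B\|_{\rm loc}$.

**(L2)** Deleting all terms not contained in the ball of radius $R$ about $x$ changes $O_x(t)$ by at most $C\|O_x\|\,gtR^2e^{2egqt-(R-q)/q}$. Here $g$ need only bound the terms that meet the ball.

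## Effective Hamiltonian

The construction combines the normal forms of Refs. [4,5] with superadiabatic expansions [9]. We tie the occupation cutoff to the order of the expansion and track the dependence on both.

Fix a set of sites $\Lambda$ and an integer $p\ge1$. Keep only the bonds inside $\Lambda$ and the states with all $n_x\le K=p+1$. The Hamiltonian becomes

$$H_K=H_0+\epsilon V(s),\qquad H_0=D-\Delta N_A,\qquad V=f(s)\mathcal T+\beta\hat M,$$

where $s=\epsilon t$, $\beta=\delta/J$, and $\mathcal T$ is the tunneling operator.

Call $B=\sum_XB_X$ *of order $k$* if each $X$ is connected and has at most $k+1$ sites, and each $B_X$ is a sum of products of Fock-diagonal operators and at most $k$ single-atom hops within $X$. A commutator of two terms is assigned to the union of their sets, so orders add.

**Lemma 1.** *There is $c_0>0$ such that the following holds with $\rho_p=c_0p^{-\nu-2}$. There are Hermitian $S_k(s),Z_k(s)$ of order $k\le p$, with every term of $Z_k$ commuting with $D$ and $N_A$, and $\|Z_k\|_{\rm loc}\le\rho_p^{-k}$. For $\epsilon\le\rho_p$, the sums $S=\sum\epsilon^kS_k$ and $Z=\sum\epsilon^kZ_k$ satisfy*

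$$e^{iS}H_Ke^{-iS}+i(\partial_te^{iS})e^{-iS}=H_0+Z+\mathcal R,\qquad\|\mathcal R\|\le C|\Lambda|(\epsilon/\rho_p)^{p+1}.\tag{S1}$$

*For complex $|z|\le\rho_p$ in place of $\epsilon$, and any $B$ on at most $p+1$ sites,*

$$\|e^{iS(z)}Be^{-iS(z)}\|\le2\|B\|.\tag{S2}$$

*Proof.* Put $\mathcal A=i[S,\cdot\,]$ and $\varphi(x)=(e^x-1)/x$, and let a prime denote $\partial_s$. The left side of (S1) is

$$H_0+\varphi(\mathcal A)\big(i[S,H_0]-\epsilon S'\big)+\epsilon e^{\mathcal A}V.\tag{S3}$$

Its $\epsilon^k$ coefficient is $i[S_k,H_0]+Y_k$, where $Y_k$ involves only $S_1,\dots,S_{k-1}$. Let $Z_k$ be the part of $Y_k$ that commutes with $H_0$. Between Fock states of energies $E\ne E'$, give $S_k$ the matrix elements of $Y_k/[i(E-E')]$, and set its other elements to zero. Then $i[S_k,H_0]=Z_k-Y_k$. These operations act term by term and preserve the order.

At most $p$ hops change $N_A$ by at most $p$. By Eq. (2), $E=E'$ therefore forces both $D$ and $N_A$ to agree, and otherwise $|E-E'|\ge g_p=\gamma p^{-\nu}$.

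As in Ref. [10], choose an integrable $F$ with $\int F(t)e^{i\omega t}dt$ equal to $1/i\omega$ for $|\omega|\ge1$ and to zero near $\omega=0$. Then

$$S_k=\int F(g_pt)\,e^{iH_0t}Y_ke^{-iH_0t}dt,$$

and $Z_k$ is the time average of $e^{iH_0t}Y_ke^{-iH_0t}$. Since $H_0$ is on-site, these maps preserve supports. Their norms are at most $Cp^\nu$ and $1$, respectively.

To control derivatives, set $\lambda=1/(2C_fp)$ and

$$\|B\|_k=\max_x\sum_{X\ni x}\ \sum_{j=0}^{p+1-k}\frac{\lambda^j}{j!}\sup_s\|\partial_s^jB_X\|.$$

The assumption on $f$ gives $\|V\|_1\le C_0p$. Shifting $j$ gives $\|B'\|_{k+1}\le Cp^2\|B\|_k$. For $k+l\le p$, the Leibniz rule and the support sizes give $\|[B,\tilde B]\|_{k+l}\le6p\|B\|_k\|\tilde B\|_l$.

Write $\rho=\rho_p$, $\Sigma_k=\sum_{j\le k}\|Y_j\|_j\rho^j$ and $x=Cp^{\nu+1}\Sigma_{k-1}$. Bounding (S3) coefficient by coefficient yields

$$\Sigma_k\le e^x\big[2x\Sigma_{k-1}+Cp^{\nu+2}\rho\,\Sigma_{k-1}+C_0p\rho\big].$$

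If $\Sigma_{k-1}\le4C_0p\rho$, then $x$ and $Cp^{\nu+2}\rho$ are both $O(c_0)$. For small $c_0$ the same bound follows for $\Sigma_k$. By induction, and after reducing $c_0$ if needed,

$$\Sigma_p\le4C_0p\rho\le1,\qquad(p+1)\sum_k\|S_k\|_{\rm loc}\,\rho^k\le\tfrac14 .$$

The first inequality bounds $Z_k$.

Each application of $\mathcal A$ adds at most $p$ sites to a support. The second inequality therefore gives $\|\mathcal A^mB\|\le m!\,2^{-m}\|B\|$ on $|z|\le\rho$, which proves (S2). Applied to each local term in (S3), it also gives $\|\mathcal R(z)\|\le C|\Lambda|$ on that disc. Since $\mathcal R$ is holomorphic and vanishes to order $p+1$, the Schwarz lemma gives (S1). ∎

We record four properties of this construction.

**(P1) Initial condition.** Every term of $S$ contains $f$ or a derivative of $f$. Hence $S(0)=0$ for the smooth ramp. Both $S$ and $Z$ are constant for $s\ge1$.

**(P2) The cutoff is rarely reached.** Let $\Pi_x$ project on $n_x=K$, and let $\phi$ be a normalized hard-core state. Reaching $n_x=K$ takes at least $p$ hops, so $\langle\phi|e^{iS(z)}\Pi_xe^{-iS(z)}|\phi\rangle$ vanishes to order $2p$. By (S2) and the Schwarz lemma,

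$$\|\Pi_xe^{-iS}\phi\|\le\sqrt2\,(\epsilon/\rho_p)^p.\tag{S4}$$

**(P3) Low orders do not depend on $p$.** Starting from a hard-core state, $k$ hops put at most $k+1$ atoms on a site. The recursion does not otherwise refer to $p$ or $K$. On hard-core states, the $k$th coefficients of $Z$ and of $e^{iS}O_xe^{-iS}$ thus equal those obtained with $p=k$. They are bounded by $\rho_k^{-k}$ (in local norm) and by $2(k+1)^2\rho_k^{-k}$, respectively. If $\epsilon\le\rho_p/e$, then for fixed $a$ and $k_0$,

$$\sum_{k=k_0}^pk^a(\epsilon/\rho_k)^k\le\sum_{k\ge k_0}k^a(\epsilon/\rho_k)^{k_0}e^{k_0-k}\le C\epsilon^{k_0}.\tag{S5}$$

**(P4) The first three orders.** Every hop changes $N_A$ by one, so $Z_1=\beta\hat M$. Between states with equal $D$ and $N_A$, the operator $Z_2$ has matrix elements $f^2\sum_m\mathcal T_{\cdot m}\mathcal T_{m\cdot}/(E-E_m)$. Disjoint pairs of hops cancel, leaving one hop $k\to j$ and one hop $j\to i$.

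For $i\ne k$ and hard-core states there are three processes:

- If $j$ is empty, the atom passes through with amplitude $J^2/\kappa_j\Delta$.
- If $j$ is occupied and the inward hop comes first, either atom may leave, with amplitude $-J^2/(U-\kappa_j\Delta)$.
- If $j$ is occupied and the outward hop comes first, its atom is replaced, with amplitude $-J^2/\kappa_j\Delta$.

For $i=k$, a bond $(a,b)$ with $a\in A$ contributes $(J^2/\Delta)(n_b-n_a)-\frac12J_{\rm ex}n_an_b(1+P_{ab})$, where $P_{ab}$ swaps the spins. Now use

$$\frac{J^2}\Delta=J_{\rm ex}\frac{u-u^{-1}}4,\qquad\frac{J^2}{U-\kappa_j\Delta}+\frac{J^2}{\kappa_j\Delta}=J_{\rm ex}v_j .$$

These contributions then sum to $\epsilon^2Z_2=J_{\rm ex}(t)\mathcal H$.

For $\delta=0$, each term of $Z_3$ has two hops and one derivative, because the number of hops must be even. Hence $Z_3=0$ after the ramp.

## Control of Large Occupations

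We first need a crude bound that holds in any volume. Weighted number operators and light-cone truncation follow Ref. [7]; we give a short proof of the version we use.

**Lemma 2.** *For $T\ge2$ and $t\le T$, $\langle2^{n_x}\rangle_t\le e^{C_1T^3}$. The same holds with arbitrary site-dependent occupation cutoffs.*

*Proof.* Fix $t_1\le T$, and set $g_y(t)=e^{5(t_1-t)-d(x,y)}$ and $G=\prod_y(1+g_y)^{n_y}$. Only tunneling fails to commute with $G$, and

$$\dot G+i[H,G]=G^{1/2}\Big(\sum_{yy'\sigma}\mathsf q_{yy'}b^\dagger_{y\sigma}b_{y'\sigma}\Big)G^{1/2}.$$

With $\xi_y^2=g_y/(1+g_y)$, the diagonal entries are $\mathsf q_{yy}=-5\xi_y^2$. The only other entries join neighbors, and obey

$$|\mathsf q_{yy'}|\le\frac{|g_y-g_{y'}|}{\sqrt{(1+g_y)(1+g_{y'})}}\le2\sinh(\tfrac12)\,\xi_y\xi_{y'}.$$

Since $8\sinh\frac12<5$, we have $\mathsf q\le0$, so $\langle G\rangle$ cannot increase. Cutoff projectors commute with $G$ and preserve this inequality. Finally, $G(t_1)\ge2^{n_x}$ and $\langle G(0)\rangle\le\prod_y(1+e^{5T-d(x,y)})\le e^{C_1T^3}$. ∎

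**Reduction to a finite ball.** Fix $x$ and impose the cutoffs

$$n_y\le m_y=\big\lceil2(C_1+2)T^3+8\log_2(1+d(x,y))\big\rceil .$$

In the evolution with these cutoffs, Lemma 2 bounds the amplitude for $n_y=m_y$ by $e^{-T^3}(1+d(x,y))^{-4}$. A hop across the cutoff has norm at most $Cm_y$. Duhamel's formula, summed over all $y$, shows that the cutoffs change the state by at most $CT^4e^{-T^3}$. The contribution of $n_x>m_x$ to $\langle O_x\rangle$ is at most $CT^6e^{-2T^3}$, again by Lemma 2.

Let $\Lambda$ be the ball of radius $R=\lceil T^5\rceil$ about $x$. Bonds meeting $\Lambda$ now have norm at most $CT^3$, so (L2) lets us delete everything outside $\Lambda$. Call the resulting state $\bar\psi$. For $t\le T$,

$$|\langle O_x\rangle_t-\langle\bar\psi|O_x|\bar\psi\rangle|\le Ce^{-T},\qquad|\Lambda|\le CT^{10},\qquad\|O_x\|\le CT^6.\tag{S6}$$

**Proof of Theorem 1.** Let $p$ be the largest integer with $\epsilon\le\rho_p/e$, so that $p\ge c\epsilon^{-1/(\nu+2)}$. Put $T=e^{p/20}$. Then $m_y\ge K$.

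Let $\phi(t)$ evolve from $\psi_0$ under $H_0+Z$ on $\Lambda$. It stays hard-core and keeps a definite $N_A$. Set $\chi=e^{-iS}\phi$, so that $\chi(0)=\psi_0$ by (P1).

The vector $\chi$ fails to solve the Schrödinger equation of $\bar\psi$ for two reasons: the remainder $\mathcal R$, and hops out of the space $n_y\le K$. Therefore (S1) and (S4) give

$$\|\bar\psi-\chi\|\le\int_0^t\Big(\|\mathcal R\|+CK\sum_{y\in\Lambda}\|\Pi_y\chi\|\Big)dt'\le Cp\,|\Lambda|\,Te^{-p}.\tag{S7}$$

By (S6), replacing $\bar\psi$ by $\chi$ changes $\langle O_x\rangle$ by at most $CpT^{17}e^{-p}=Cpe^{-3p/20}\le C\epsilon^2$.

Next expand $\langle\phi|e^{iS}O_xe^{-iS}|\phi\rangle$ in $\epsilon$ at fixed $\phi$. The first-order term changes $N_A$ and has zero expectation. Orders $2$ through $p$ sum to $O(\epsilon^2)$ by (P3). Higher orders sum to at most $CK^2e^{-p}$ by (S2) and Cauchy's estimate. Hence $\langle O_x\rangle_t=\langle\phi|O_x|\phi\rangle+O(\epsilon^2)$.

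Define $H_{\rm eff}$ as the restriction of $Z$ to hard-core states on the whole torus. Its terms inside $\Lambda$ are those that drive $\phi$, while $H_0$ only contributes a phase. Applying (L2) with $q=p+1$ and $g\le C$ extends the evolution from $\Lambda$ to the torus, with error $Ce^{-T}$. This proves Eq. (4). The stated form of $H_{\rm eff}$ follows from (P3) and (P4). ∎

## The Scaling Limit

**Proof of Theorem 2, smooth ramp.** For $\delta=0$, (P3) and (P4) bound the local norm of $H_{\rm eff}-J_{\rm ex}(t)\mathcal H$ by $C\epsilon^3$ during the ramp and by $C\epsilon^4$ afterward. Apply Duhamel's formula, using (L1) for the evolution under $J_{\rm ex}(t)\mathcal H$. The two evolutions of $O_x$ differ by at most

$$C(\epsilon^3\tau+\epsilon^4t)(1+\theta)^2\le C\epsilon^2(1+\theta)^3.$$

The sign of $J_{\rm ex}$ is immaterial, since $\mathcal H$ and the initial state are real in the Fock basis. Theorem 1 now gives Eq. (5).

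**Sudden quench.** Take $f\equiv1$, the fixed order $p=1000$, and $T=\epsilon^{-3}$. Then $S$ and $Z$ are constant, with local norms $O(\epsilon)$ and $O(\epsilon^2)$. In (S7) use

$$\chi=e^{-iS}\,\mathcal U\,e^{iS}\psi_0,\qquad\mathcal U=e^{-i(H_0+Z)t}.$$

We need a substitute for (S4). Keep only the terms of $S$ and $Z$ within distance $\ell=\epsilon^{-2/5}$ of $y$. Since $\epsilon^2t\le C\epsilon^{-1/3}$, (L2) shows that this changes $\|\Pi_y\chi\|^2$ by at most $Ce^{-c\ell}$.

Now expand the two factors $e^{\pm iS}$ in $\epsilon$, leaving $\mathcal U$ unexpanded. The term of total order $k$ has norm at most $(C\epsilon\ell^2)^k$. Each of its hops changes $D$ by at most $K-1$, and $\mathcal U$ conserves $D$. Because $n_y=K$ requires $D\ge K(K-1)/2$, only orders $k\ge K/2$ contribute. Thus $\|\Pi_y\chi\|\le C\epsilon^{100}$, and replacing $\bar\psi$ by $\chi$ costs at most $CT^{17}\epsilon^{100}=C\epsilon^{49}$.

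In $\langle\chi|O_x|\chi\rangle$, removing the rotation next to $O_x$ costs $\|[S,O_x]\|\le C\epsilon$. Removing the rotation next to $\psi_0$ costs $\|[S,\mathcal U^\dagger O_x\mathcal U]\|\le C\epsilon(1+\theta)^2$, by (L1). What remains is hard-core evolution under $Z$. It extends to the torus by (L2), and differs from evolution under $J_{\rm ex}\mathcal H$ by $C\epsilon^2(1+\theta)^3\le C\epsilon(1+\theta)^2$ as above. ∎

## Superexchange Timescale Bounds

Call an atom *aligned* if it is $\uparrow$ on $A$ or $\downarrow$ on $B$, and *misaligned* otherwise. Let $r_j$ and $m_j$ annihilate the two kinds. Let $N_m$ count misaligned atoms, and put $N=nL^2$ and $w=\langle N_m\rangle/N$. The staggered magnetization is $1-2w$.

**Proof of Theorem 3(a).** The argument is a macroscopic speed limit in the spirit of Ref. [11]. The part of $\mathcal H$ that changes $N_m$ is $W+W^\dagger$, where

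$$W=-\sum_jv_j\,m_j^\dagger r_j\,\mathsf M_j^\dagger\mathsf R_j,\qquad\mathsf M_j=\sum_{i\sim j}m_i,\qquad\mathsf R_j=\sum_{k\sim j}r_k .$$

Since $W$ raises $N_m$ by two, $N|dw/d\theta|\le4|\langle W\rangle|$.

Suppose that, after $\mathsf R_j$ has acted, the four neighbors of $j$ hold $a$ aligned atoms, $b$ misaligned atoms and $e\ge1$ holes. With the misaligned sites fixed, $\mathsf R_j^\dagger$ is a spin raising operator on the remaining sites. Hence $\mathsf R_j\mathsf R_j^\dagger\le e(a+1)$ in this sector, and likewise $\mathsf M_j\mathsf M_j^\dagger\le e(b+1)$.

With $a+b+e=4$, the maxima of $e\sqrt{(a+1)(b+1)}$ for $e=1,2,3,4$ are $\sqrt6,\ 4,\ 3\sqrt2,\ 4$. So $\|\mathsf M_j^\dagger\mathsf R_j\|\le3\sqrt2$. At unit filling only $e=1$ occurs.

Conservation of total spin and of $N_A$ implies that each sublattice holds half of the misaligned atoms. Apply Cauchy-Schwarz first on site $j$ and then over each sublattice:

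$$|\langle W\rangle|\le3\sqrt2\,(|v_A|+|v_B|)\,\frac N2\sqrt{w(1-w)} .$$

Here $|v_A|+|v_B|=\frac12\max(1,u)$. At unit filling only $v_A+v_B=\frac12$ enters $W$, so both may be replaced by $\frac14$. In either case $|d\mathcal M/d\theta|\le\Omega\sqrt{1-\mathcal M^2}$, and integration proves (a). ∎

**Proof of Theorem 3(b).** Let $\varrho(t)$ evolve under $H_{\rm eff}$, and let $M=1-2w$ be its magnetization. After the ramp, (S5) gives

$$-\frac{d^2M}{d\theta^2}=\frac{\langle Q\rangle_t}N+O(\epsilon),\qquad Q=\Big[\mathcal H+\frac\delta{J_{\rm ex}}\hat M,\,[\mathcal H,\hat M]\Big].\tag{S8}$$

The initial state commutes with $\hat M$ and has $N_m=0$, so $\langle Q\rangle_0=8\langle W^\dagger W\rangle_0$. Exchange across a doubly filled bond has amplitude $-\frac12$. It produces states orthogonal to each other and to those in which a hole has moved. There are $2n^2L^2$ such bonds on average, so $\langle Q\rangle_0\ge4nN$.

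We now use relative entropy, as in Yau's method [12], to show that $\langle Q\rangle_t$ stays close to $\langle Q\rangle_0$ while $w$ is small. Let $\sigma$ be the product state in which each site is empty, aligned or misaligned with probabilities $1-n$, $n(1-w)$ and $nw$. Its logarithm is linear in the three total populations, whose means agree in $\sigma$ and $\varrho(t)$. Unitary evolution conserves the von Neumann entropy $\mathsf S$, so

$$\mathsf S(\varrho(t)\|\sigma)=\mathsf S(\sigma)-\mathsf S(\varrho(0))=Ns_2(w),$$

where $s_2$ is the binary entropy.

Split the local terms of $Q$ into a bounded number of families, each with disjoint supports. Relative entropy to a product state is superadditive over each family. Pinsker's inequality and Cauchy-Schwarz then give $|\langle Q\rangle_t-\langle Q\rangle_\sigma|\le CN\sqrt{s_2(w)}$. Also $|\langle Q\rangle_\sigma-\langle Q\rangle_0|\le CNw$, since both are product states. With $\Phi(w)=\sqrt{s_2(w)}+w$,

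$$-\frac{d^2M}{d\theta^2}\ge4n-C\Phi(w)-C\epsilon .$$

Average this over an interval of length $\Theta$ in $\theta$. Since $|dM/d\theta|\le C$ and $\Phi$ is concave, the mean $\bar w$ satisfies $C\Phi(\bar w)\ge4n-C\epsilon-C/\Theta$. Because $\Phi$ is continuous and $\Phi(0)=0$, this bounds $\bar w$ away from zero for large $\Theta$ and small $\epsilon$. Theorem 1 transfers the bound to $M_s$. ∎

**Proof of Theorem 3(c).** We combine positivity with the equations of motion, as in bootstrap approaches [13], using a five-site inequality that can be checked by hand.

At unit filling $\mathcal H=-\mathcal E+{\rm const}$, where $\mathcal E=\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j$. Define

$$\mathbf L_j=\sum_{i\sim j}\mathbf S_i,\qquad h_j=\mathbf S_j\cdot\mathbf L_j,\qquad G_j=[h_j,[h_j,S_j^z]].$$

The sum $4\sum_j\kappa_jG_j$ contains each ordered pair of distinct touching bonds in $[\mathcal E,[\mathcal E,\hat M]]$ once, and each repeated bond twice. The repeated bonds, counted once, contribute $4\hat M$. Hence

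$$[\mathcal H,[\mathcal H,\hat M]]=4\sum_j\kappa_jG_j-4\hat M.\tag{S9}$$

Let $\mathbf L_j$ have spin $\ell-\frac12$, with $\ell\in\{\frac12,\frac32,\frac52\}$, and let $S_j^z+L_j^z=\mu$. Introduce Pauli matrices $\mathsf X,\mathsf Z$, with $\mathsf Z=\pm1$ labeling total spin $\ell-\frac12\pm\frac12$. Only $\mathsf Z=1$ occurs when $|\mu|=\ell$. With $\zeta=\sqrt{1-\mu^2/\ell^2}$, addition of angular momenta gives

$$h_j=\tfrac\ell2\mathsf Z-\tfrac14,\qquad2S_j^z=\tfrac\mu\ell\mathsf Z+\zeta\mathsf X,\qquad G_j=\tfrac{\ell^2}2\zeta\mathsf X .$$

Therefore

$$2S_j^z-\tfrac8{25}G_j+\tfrac25h_j-\tfrac12(S_j^z+L_j^z)=\Big(\frac\mu\ell+\frac\ell5\Big)\mathsf Z+\Big(1-\frac{4\ell^2}{25}\Big)\zeta\mathsf X-\frac1{10}-\frac\mu2 .$$

The largest eigenvalue in each sector is as follows.

| Sector | Largest eigenvalue |
|---|---|
| $\mu=\ell$ | $(9-3\ell)/10\le0.75$ |
| $\mu=-\ell$ | $(7\ell-11)/10\le0.65$ |
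| $\ell=\frac52$; $\mu=-\frac32,-\frac12,\frac12,\frac32$ | $0.75,\ 0.45,\ 0.35,\ 0.25$ |
| $\ell=\frac32$; $\mu=-\frac12$ | $\sqrt{\frac1{900}+\frac89(\frac{16}{25})^2}+0.15<0.755$ |
| $\ell=\frac32$; $\mu=\frac12$ | $\sqrt{\frac{361}{900}+\frac89(\frac{16}{25})^2}-0.35<0.53$ |

The operator is thus at most $0.755$. Sum this inequality over $A$ and its spin-reversed version over $B$. Using (S9) and $\sum_j\kappa_j(S_j^z+L_j^z)=-\frac32\hat M$, we obtain

$$1.43\,\hat M-0.08\,[\mathcal H,[\mathcal H,\hat M]]+0.8\,\mathcal E\le0.755\,L^2 .$$

Under $\mathcal H$, the energy $\langle\mathcal E\rangle=-L^2/2$ is conserved. Hence

$$\frac{d^2\mathcal M}{d\theta^2}+\omega^2\Big(\mathcal M-\frac{21}{26}\Big)\le0,\qquad\omega^2=\frac{143}8.\tag{S10}$$

The Green's function $\sin(\omega\theta)/\omega$ is nonnegative for $0\le\omega\theta\le\pi$. With $\mathcal M(0)=1$ and $\mathcal M'(0)=0$, this gives the cosine bound.

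Under $H_{\rm eff}$, $\langle\mathcal E\rangle/L^2$ changes by $O(\epsilon^3\tau)$ during the ramp. Afterward it changes by $O(\epsilon^2)$, because $H_{\rm eff}$ is conserved. Together with (S8), this gives (S10) for $M$ with $C\epsilon$ on the right. Averaging yields $\bar M\le21/26+C\epsilon+C/\Theta$. Since $21/26<0.81$, Theorem 1 completes the proof. ∎

## The Staggered-Field Resonance

**Proof of Theorem 3(d).** By (P3), both $H_{\rm eff}-\delta\hat M$ and $[H_{\rm eff},\hat M]$ have norm at most $C\epsilon^2L^2$. The commutator bound limits the change of $M$ during the ramp to $C\epsilon^2\tau=C\epsilon$. Afterward, conservation of $H_{\rm eff}$ gives $|\delta|\,|M(t)-M(\tau)|\le C\epsilon^2$.

Since $|\delta|\le\epsilon$ and $|J_{\rm ex}|$ is a fixed multiple of $\epsilon^2$, both changes are at most $C|J_{\rm ex}/\delta|$. So is the error in Theorem 1. ∎
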